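\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Hong's theorem on the poles of Igusa zeta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong bounded the order of a pole of a semi-invariant $p$-adic zeta integral by counting strata of the zero set, and showed that the underlying measure has no semi-invariant extension when a positive bound is attained. We give an elementary proof, under weaker hypotheses. Both assertions follow from one decomposition of test functions with coefficients in $\C[[s]]$.
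\end{abstract}

\maketitle

\section{Introduction}

We use the language of \cite{BZ}. Thus $\ell$-spaces are the second-countable Hausdorff spaces with a basis of compact open sets. For such a space $X$, we write $\CS(X)$ for the locally constant complex functions with compact support, and a distribution is a linear form on $\CS(X)$. A group $G$ acting continuously on $X$ acts on $\CS(X)$ by $(g\cdot\phi)(x)=\phi(g^{-1}x)$. Let $\chi$ be a character of $G$, always assumed to have open kernel. A distribution $\xi$ is \emph{$\chi$-invariant} if $\xi(g\cdot\phi)=\chi(g)\xi(\phi)$ for all $g$ and $\phi$. An orbit is \emph{$\chi$-admissible} if it carries a nonzero $\chi$-invariant distribution.

Fix a finite extension $\F$ of $\mathbb{Q}_p$, with ring of integers $\R$, uniformizer $\pi$ and normalized absolute value $\abs{\pi}=q^{-1}$. Our model is a classical treatment of Tate's integral
\[ Z(\phi)=\int_{\F^\times}\phi(x)\abs{x}^s\,\frac{dx}{\abs{x}},\qquad \phi\in\CS(\F) \]
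(cf.\ \cite{We}). The function $\psi(x)=\phi(x)-\phi(\pi^{-1}x)$ vanishes near $0$, so $(1-q^{-s})Z(\phi)=Z(\psi)$ is entire, and the pole at $s=0$ is at most simple. Moreover, every $\F^\times$-invariant distribution on $\F$ kills $\psi$. If the pole occurs, then $dx/\abs{x}$ does not kill $\psi$, and so it has no invariant extension to $\F$.

Now replace $x$ by a semi-invariant function $f$ on a variety, and $dx/\abs{x}$ by a semi-invariant measure $\mu$. For linear actions, Igusa and Gyoja related the poles to the admissible orbits in the zero set of $f$ (see \cite[Theorem 8.5.1]{Ig}). Hong \cite[Theorem 2.5]{Ho} proved a general theorem on the order of the pole and on the unextendability of $\mu$. His proof views the Laurent coefficients as generalized semi-invariant distributions in the sense of Hong--Sun \cite{HS}. It classifies such distributions on homogeneous spaces, localizes them by means of equivariant $\ell$-sheaves, and uses the structure of $p$-adic reductive groups to show that a pairing of lattices is non-degenerate. These steps produce, for each stratum, one group element that acts suitably on all orbits of the stratum at once.

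The proof given here needs no such element. We put the variable $s$ into the coefficients, and attach to each orbit a cyclic $\C[[s]]$-module. Two averages and one element of the stabilizer show that $s$ annihilates this module. This conclusion does not mention the element, so different orbits may use different elements. It leads to a substitute for the function $\psi$ above, and the argument then ends as it does for Tate's integral. Generalized distributions, their classification, the lattices and the recursion among Laurent coefficients are not used. As a by-product, Hong's condition on characters need only be checked one orbit at a time, and the group need not be connected.

Several ingredients come from earlier work. The passage from orbits to strata and then to the filtration follows \cite{Ho}. Working over a ring of functions of $s$ is the idea behind Bernstein's continuation principle (see \cite{Ba}). For $p$-adic symmetric spaces, annihilators of the contributions of boundary orbits were constructed by Blanc--Delorme \cite{BD}, and recently by Chen--Matringe \cite{CM}. Our two localization lemmas are versions of \cite[Proposition 2.36 and Theorem 6.9]{BZ}, which are quoted in \cite{Ho}. We prove both, the second by a Baire category argument that goes back to Glimm \cite{Gl}.

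Section \ref{sec:main} states the theorem and compares it with Hong's formulation. Section \ref{sec:proof} contains the proof: we introduce the modules in Section \ref{sec:coinv}, treat one orbit in Section \ref{sec:orbit} and families of orbits in Section \ref{sec:loc}, and conclude in Section \ref{sec:final}. Section \ref{sec:ex} applies the theorem to a case that required a separate argument in \cite{Ho}.

\section{Main theorem}\label{sec:main}

Let a linear algebraic group $\sfG$ act on a variety $\sfX$ (a separated reduced scheme of finite type), everything being defined over $\F$. Put $G=\sfG(\F)$ and $X=\sfX(\F)$. Let $\nu:\sfG\to\mathbb{G}_m$ be an algebraic character over $\F$, and let $f$ be a regular function on $\sfX$ satisfying $f(gx)=\nu(g)f(x)$. Write $V(f)$ for its zero set in $X$, and $U=X\setminus V(f)$.

Let $\chi$ be a character of $G$. Let $\mu$ be a measure on $U$, possibly complex, which is $\chi$-invariant as a distribution. Its zeta integral is
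\[ Z_{f,\mu}(\phi)=\int_U\phi(x)\abs{f(x)}^s\,d\mu(x),\qquad \phi\in\CS(X). \]
The following two notions are taken from \cite[Section 2]{Ho}.

\begin{definition}
The integral $Z_{f,\mu}$ is \emph{standard at $s=0$} if each $Z_{f,\mu}(\phi)$ converges absolutely for $\Re(s)\gg0$ and continues meromorphically to $\C$, and if for some $n\ge0$ all the functions $s^nZ_{f,\mu}(\phi)$ are holomorphic at $0$. The least such $n$ is the \emph{order of the pole} at $s=0$.
\end{definition}

\begin{definition}
A $G$-stable locally closed subset $Y\subset X$ is \emph{fiberizable} if it admits a continuous $G$-invariant map to an $\ell$-space, each fiber of which is a finite union of closed orbits.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $Z_{f,\mu}$ is standard at $s=0$. Let $\emptyset=V_{-1}\subset V_0\subset\dots\subset V_k=V(f)$ be closed $G$-stable subsets with the following properties.
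\begin{enumerate}
\item Each stratum $V_i\setminus V_{i-1}$ has a fiberizable $G$-stable locally closed subset $Y_i$ that contains all its $\chi$-admissible orbits.
\item If the orbit of $x\in V(f)$ is $\chi$-admissible, then no positive power of $\nu$ is trivial on the algebraic stabilizer $\sfG_x$.
\end{enumerate}
Let $\ell_\chi$ be the number of strata that contain a $\chi$-admissible orbit. Then the order of the pole of $Z_{f,\mu}$ at $s=0$ is at most $\ell_\chi$. If $\ell_\chi\geq1$ and the order equals $\ell_\chi$, then no $\chi$-invariant distribution on $X$ extends $\mu$.
\end{theorem}

\begin{remark}\label{rem:compare}
In \cite[Theorem 2.5]{Ho} the group $\sfG$ is connected, and (2) is replaced by the condition that $\nu\notin\Psi_i\otimes_{\mathbb Z}\mathbb{Q}$ for all $i$. Here $\Psi_i$ is generated by the algebraic characters of $\sfG$ over $\F$ that are trivial on $\sfG_x$ for some $x\in V_i\setminus V_{i-1}$ with $\chi$-admissible orbit. If a positive power $\nu^m$ is trivial on such a stabilizer, then $\nu^m\in\Psi_i$, whence $\nu\in\Psi_i\otimes_{\mathbb Z}\mathbb{Q}$. So Hong's condition implies (2), and Theorem \ref{thm:main} contains his theorem.
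\end{remark}

\section{Proof of main theorem}\label{sec:proof}

We quote two textbook facts about algebraic groups.
\begin{enumerate}
\item[(F1)] Each orbit $Gx$ is locally closed in $X$, and $Kx$ is open in $Gx$ for every open subgroup $K\subset G$. This is a consequence of the implicit function theorem; see \cite[Section 3.1]{PR}.
\item[(F2)] A connected linear algebraic group over $\F$ has a maximal torus defined over $\F$, and over the algebraic closure $\bar\F$ every semisimple element is conjugate into this torus; see \cite[18.2, 11.10 and 11.3]{Bo}.
\end{enumerate}

\subsection{Coinvariants over $\C[[s]]$}\label{sec:coinv}

Put $A=\C[[s]]$ and define a homomorphism with open kernel
\[ \omega:G\to A^\times,\qquad \omega(g)=\chi(g)\abs{\nu(g)}^s=\chi(g)\bigl(1+s\log\abs{\nu(g)}+\cdots\bigr). \]
From now on $Y$ denotes a $G$-stable locally closed subset of $X$. Let $\CS_A(Y)=\CS(Y)\otimes_\C A$ be the module of locally constant functions $Y\to A$ with compact support. Let $N(Y)$ be the $A$-submodule generated by the functions $g\cdot\phi-\omega(g)\phi$, for $g\in G$ and $\phi\in\CS(Y)$. We set
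\[ M(Y)=\CS_A(Y)/N(Y) \]
and write $[\phi]$ for the class of $\phi$, so that $[g\cdot\phi]=\omega(g)[\phi]$.

Let $C\subset Y$ be closed and $G$-stable. Every compact open subset of $C$ is the intersection of $C$ with a compact open subset of $Y$. Hence restriction maps $\CS_A(Y)$ onto $\CS_A(C)$, and $N(Y)$ onto $N(C)$. Its kernel is $\CS_A(Y\setminus C)$.

\begin{lemma}\label{lem:glue}
Let $a,b\in A$. If $aM(C)=0$, then $a\CS_A(Y)\subset \CS_A(Y\setminus C)+N(Y)$. If in addition $bM(Y\setminus C)=0$, then $abM(Y)=0$.
\end{lemma}

\begin{proof}
For $\phi\in\CS_A(Y)$, lift $a\phi|_C\in N(C)$ to $\eta\in N(Y)$. Then $a\phi-\eta\in\CS_A(Y\setminus C)$. Under the second assumption, $b(a\phi-\eta)\in N(Y\setminus C)\subset N(Y)$.
\end{proof}

\subsection{Homogeneous spaces}\label{sec:orbit}

The next lemma is the key step.

\begin{lemma}\label{lem:orbit}
Let $O=Gx$ be an orbit in $X$.
\begin{enumerate}
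\item If $O$ is not $\chi$-admissible, then $M(O)=0$.
\item If no positive power of $\nu$ is trivial on $\sfG_x$, then $sM(O)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be any compact open subgroup of $\ker\omega$. By (F1), the set $Kx$ is compact and open in $O$. If $\phi\in\CS(O)$ is supported in $Kx$, then the average of its finitely many $K$-translates is constant on $Kx$ and has the same class as $\phi$. Therefore
\begin{equation}\label{eq:average}
[\phi]=c\,[\one_{Kx}]\quad\text{for some }c\in\C,\text{ with }c>0\text{ if }\phi\ge0\text{ and }\phi\neq0.
\end{equation}
Fix $K$ and put $e=[\one_{Kx}]$. Every function in $\CS(O)$ is a finite sum of $G$-translates of functions supported in $Kx$. Hence $M(O)=Ae$.

(1) The space $M(O)/sM(O)$ is the quotient of $\CS(O)$ by the span of the functions $g\cdot\phi-\chi(g)\phi$. Its dual is the space of $\chi$-invariant distributions on $O$, which is zero. So $e=sae$ for some $a\in A$. As $1-sa$ is a unit, $e=0$.

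(2) We first find $h\in G$ with $hx=x$ and $\abs{\nu(h)}\ne1$. The character $\nu$ is nontrivial on the identity component of $\sfG_x$, and it is trivial on unipotent elements. By the Jordan decomposition and (F2), it is nontrivial on an $\F$-torus $\sfT\subset\sfG_x$, so it maps $\sfT(\bar\F)$ onto $\bar\F^\times$. Choose a finite Galois extension $\mathrm{E}/\F$ and $t\in\sfT(\mathrm{E})$ with $\nu(t)=\pi$. Then $h=\prod_{\sigma\in\mathrm{Gal}(\mathrm{E}/\F)}\sigma(t)$ lies in $\sfT(\F)$, and $\nu(h)=\pi^{[\mathrm{E}:\F]}$.

The group $K'=hKh^{-1}$ also lies in $\ker\omega$, and $\one_{K'x}=h\cdot\one_{Kx}$. Apply \eqref{eq:average} to $\phi=\one_{Kx\cap K'x}$, once with $K$ and once with $K'$. We get
\[ c\,e=[\phi]=c'\omega(h)\,e,\qquad c,c'>0. \]
The coefficient of $s$ in $c'\omega(h)-c$ is $c'\chi(h)\log\abs{\nu(h)}\neq0$. Hence this series divides $s$ in $A$, and $se=0$.
\end{proof}

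\subsection{Localization}\label{sec:loc}

\begin{lemma}\label{lem:fiber}
Let $Y$ be fiberizable and let $a\in A$. If $aM(O)=0$ for every orbit $O\subset Y$, then $aM(Y)=0$.
\end{lemma}

\begin{proof}
Let $\rho:Y\to B$ be a map as in the definition, and let $\phi\in a\CS_A(Y)$. The orbits in a fiber $\rho^{-1}(b)$ are open and closed in it, so the restriction of $\phi$ to this fiber lies in $N(\rho^{-1}(b))$. Lift it to $\eta\in N(Y)$. The compact set $\rho(\supp(\phi-\eta))$ does not contain $b$, so $\phi=\eta$ over a neighborhood of $b$.

We can therefore cover the compact set $\rho(\supp\phi)$ by disjoint compact open sets $B_1,\dots,B_r$ such that $\phi$ agrees over $B_j$ with some $\eta_j\in N(Y)$. Multiplication by a locally constant $G$-invariant function preserves $N(Y)$. Hence $\phi=\sum_j\one_{\rho^{-1}(B_j)}\,\eta_j$ lies in $N(Y)$.
\end{proof}

\begin{lemma}\label{lem:vanish}
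If $Y$ contains no $\chi$-admissible orbit, then $M(Y)=0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the $G$-stable open sets $Y'\subset Y$ with $M(Y')=0$. Each element of $\CS_A(\Omega)$ is a finite sum of functions supported in such sets, so $M(\Omega)=0$. Suppose that $C=Y\setminus\Omega$ is nonempty. We shall find a nonempty fiberizable open subset $C'\subset C$. Lemmas \ref{lem:orbit}(1) and \ref{lem:fiber} then give $M(C')=0$, and Lemma \ref{lem:glue} gives $M(\Omega\cup C')=0$, contrary to the definition of $\Omega$.

Fix a compact open subgroup $K\subset G$. For each of the countably many compact open sets $W\subset C$, put
\[ W^*=\{x\in W \mid Gx\cap W\subset Kx\}. \]
This set is closed: since $K$ is compact, for each $g\in G$ the condition $gx\in W\setminus Kx$ is open in $x$. By (F1), the sets $W^*$ cover $C$. By Baire's theorem, one of them contains a nonempty compact open subset $W_0$ of $C$. Put $P=KW_0$ and $C'=GW_0$. For $x\in W_0$ we have $Gx\cap P=K(Gx\cap W_0)=Kx$. So there is a map
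\[ C'\to K\backslash P,\qquad y\mapsto Gy\cap P, \]
whose fibers are the $G$-orbits. It is continuous, being given by $y\mapsto Kg^{-1}y$ on the open set $gP$. The orbit space $K\backslash P$ is a compact $\ell$-space, because the $K$-stable compact open subsets of $P$ separate the $K$-orbits. Thus $C'$ is fiberizable.
\end{proof}

\subsection{Final proof}\label{sec:final}

Consider a stratum $\Sigma=V_i\setminus V_{i-1}$, and let $\overline{Y_i}$ be the closure of $Y_i$ in $\Sigma$. Hypothesis (2) and Lemma \ref{lem:orbit} give $sM(O)=0$ for every orbit $O\subset\Sigma$. So $sM(Y_i)=0$ by Lemma \ref{lem:fiber}. By Lemma \ref{lem:vanish},
\[ M(\overline{Y_i}\setminus Y_i)=0\quad\text{and}\quad M(\Sigma\setminus\overline{Y_i})=0. \]
Two applications of Lemma \ref{lem:glue} yield $sM(\Sigma)=0$. If $\Sigma$ has no $\chi$-admissible orbit, then even $M(\Sigma)=0$, by Lemma \ref{lem:vanish}. Applying Lemma \ref{lem:glue} along the filtration, we obtain
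\[ s^{\ell_\chi}M(V(f))=0. \]
By the first assertion of the same lemma, every $\phi\in\CS(X)$ has a decomposition
\begin{equation}\label{eq:decomp}
s^{\ell_\chi}\phi=\psi+\eta,\qquad \psi\in\CS_A(U),\quad \eta\in N(X).
\end{equation}
Let $\psi_0\in\CS(U)$ and $\eta_0\in\CS(X)$ be the constant terms of $\psi$ and $\eta$.

Taking Laurent expansions of $Z_{f,\mu}$ at $s=0$ and extending $A$-linearly, we get a map $Z:\CS_A(X)\to\C((s))$. The substitution $x\mapsto gx$ shows that
\[ Z_{f,\mu}(g\cdot\theta)=\chi(g)\abs{\nu(g)}^sZ_{f,\mu}(\theta),\qquad \theta\in\CS(X), \]
first for $\Re(s)\gg0$ and then by continuation. Hence $Z(\eta)=0$. If $\theta\in\CS(U)$, then $\abs{f}$ takes finitely many values on $\supp\theta$, so $Z_{f,\mu}(\theta)$ is entire with value $\mu(\theta)$ at $0$. Applying $Z$ to \eqref{eq:decomp} therefore gives
\begin{equation}\label{eq:lead}
s^{\ell_\chi}Z(\phi)=Z(\psi)\in\mu(\psi_0)+sA .
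\end{equation}
This proves that the order of the pole is at most $\ell_\chi$.

Now suppose that $\ell_\chi\ge1$ and that $\tilde\mu$ is a $\chi$-invariant extension of $\mu$ to $X$. Setting $s=0$ in \eqref{eq:decomp} shows that $\psi_0=-\eta_0$ is a linear combination of functions $g\cdot\theta-\chi(g)\theta$ with $\theta\in\CS(X)$. Hence $\mu(\psi_0)=\tilde\mu(\psi_0)=0$. By \eqref{eq:lead}, $s^{\ell_\chi-1}Z(\phi)\in A$ for every $\phi$, so the order of the pole is less than $\ell_\chi$. Theorem \ref{thm:main} is proved. \qed

\section{An example}\label{sec:ex}

Let $G=(\F^\times)^n$ act coordinatewise on $X=\F^n$, and take
\[ f(x)=x_1\cdots x_n,\qquad \nu(t)=t_1\cdots t_n,\qquad \mu=\frac{dx}{\abs{f(x)}},\qquad \chi=1, \]
where $dx$ gives $\R^n$ volume one. An orbit is determined by the set $I$ of its nonzero coordinates. It is admissible, since it carries the invariant measure $\prod_{j\in I}dx_j/\abs{x_j}$.

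For $0\le i\le n-1$, let $V_i$ be the set of points with at most $i$ nonzero coordinates. Each stratum is a finite union of orbits that are closed in it, so it is fiberizable over a point. The stabilizer of a point of $V(f)$ is a nontrivial coordinate subtorus, on which $\nu$ has infinite order. So Theorem \ref{thm:main} applies with $\ell_\chi=n$. The integral $Z_{f,\mu}$ is standard, being a tensor product of Tate integrals, and
\[ Z_{f,\mu}(\one_{\R^n})=\Bigl(\frac{1-q^{-1}}{1-q^{-s}}\Bigr)^n \]
has a pole of order $n$. Hence $\mu$ has no invariant extension to $\F^n$.

For $1\le i\le n-1$, the lattice $\Psi_i$ of Remark \ref{rem:compare} contains every coordinate character, and so it contains $\nu$. Thus Hong's hypothesis fails for this filtration as soon as $n\ge2$. The case $n=2$ is the one settled by a separate computation in \cite[Lemma 4.7]{Ho}.

\end{document}
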